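\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remarks}[Theorem]{Remarks}

\title{A Short Proof of the Classification of Unfoldings\\
of Logarithmic Rank 2 $(TE)$-Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(TE)$-structure is a vector bundle on $\C\times M$ with a flat connection of Poincar\'e rank~1 along $\{0\}\times M$. The main theorem in Hertling's classification of rank 2 $(TE)$-structures lists models which induce all unfoldings of the structures of logarithmic type. This paper gives a short and elementary proof. An unfolding is encoded by one map from $M$ to the $2\times2$ matrices, and flatness forces the trace free part of this map into a monomial curve. The proof works at once for bases of any dimension. It also shows that one family of triangular models is missing from the published list. The theorem is proved in all its parts for the completed list, and the additional family is shown to be indispensable.
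\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a complex manifold. A $(TE)$-structure over $M$ is a holomorphic vector bundle on $\C\times M$ together with a flat meromorphic connection whose only pole lies on $\{0\}\times M$ and has Poincar\'e rank~1. Hertling \cite{He21} classified these structures in rank 2 over germs $(M,0)$. The purpose of this paper is to give a short proof of his main theorem, and to supply a family which is missing from it.

The difficulty of the classification depends on the leading coefficient of the pole over $0\in M$. If this $2\times 2$ matrix is not scalar, a theorem of Malgrange \cite{Ma86} provides a universal unfolding of the structure over $0$. If it is scalar, the structure over $0$ is said to be of type (Log), and as a rule there is no universal unfolding. The main theorem \cite[Theorem 8.5]{He21} concerns this case. It gives an explicit list of $(TE)$-structures over $(\C^2,0)$ and makes three assertions. Every unfolding of a structure of type (Log) is induced by a member of the list. This member is unique, apart from unfoldings which are constant up to a twist. Each member is a universal unfolding of itself.

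As printed, the first assertion is not correct. The flat connection with matrix
\begin{equation}\label{1.1}
-\frac{2}{z}\begin{pmatrix}t&0\\t^2&-t\end{pmatrix}\dd t
+\frac1{z^2}\begin{pmatrix}t^2+z/4&0\\t^3&-t^2-z/4\end{pmatrix}\dd z
\end{equation}
is logarithmic over $t=0$, but no member of the list induces it. Theorem~\ref{main} below proves all three assertions after one family, which accounts for \eqref{1.1}, has been added to the list.

The proof in \cite{He21} is the only one known to me. It first classifies the 1-parameter unfoldings, by two different methods according to whether a Birkhoff normal form exists \cite[Section 6]{He21}. For the passage to arbitrary bases it constructs and determines moduli spaces of marked regular singular structures \cite[Theorem 3.29 and Section 7]{He21}, and in the irregular cases it uses Stokes structures and Malgrange's theorem \cite[Section 8.3]{He21}. None of these steps occurs here. The only result on connections which we quote is the classical normal form of a logarithmic pole in one variable.

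Section~\ref{s2} encodes an unfolding by a matrix valued function $X$ on $M$, its \emph{potential}. Only the derivatives along $M$ are normalized for this, so it does not matter whether a Birkhoff normal form exists. Pulling back a $(TE)$-structure amounts to composing $X$ with a map.

Section~\ref{s3} states and proves the classification. The main point is Lemma~\ref{key}. Let $a$ be the difference of the two exponents over $0$. If the monodromy is semisimple, flatness says that the trace free part of $X$ is tangent to a linear vector field on $\C^3$ with eigenvalues $1+a$, $1$, $1-a$. So it runs in a monomial curve. If the monodromy has a Jordan block, the equation acquires a correction term, and at most two coordinate axes survive. The models are the parametrizations of these curves.

Section~\ref{s4} checks by a direct calculation that the additional family is needed, and it locates the place in \cite{He21} where this family was lost.

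The construction in Section~\ref{s2} is not new. It is Birkhoff factorization with parameters, as in Malgrange's extension of Birkhoff normal forms from one fibre to a family (see \cite[Chapter VI, Theorem 2.1]{Sa02} and \cite[Theorem 5.1]{DH19}, and \cite{HYZZ} for formal and non-archimedean versions). The use of the coefficient of $z^{-1}$ in the factorization as a period map is familiar from Barannikov's work \cite{Ba01} and from the commutativity equations of Losev and Manin (see \cite{SZ09}). The models, except for the additional family, are Hertling's. Those with primitive Higgs field were found before by David and Hertling \cite{DH19,DH20}. The numbers $1+a$, $1$, $1-a$ appear, for 1-parameter families in Birkhoff normal form, in the proof of \cite[Theorem 6.3]{He21}. The contribution here is to integrate the equations for the potential directly, over any base and for any monodromy. For results in higher rank under additional hypotheses see \cite{CDG19,Sa21,Co21}.

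\section{$(TE)$-structures and their potentials}\label{s2}

\subsection{Definitions}

Throughout, $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and all $(TE)$-structures have rank 2 unless stated otherwise. The base is a germ $(M,0)=(\C^n,0)$, represented by a small ball, with local ring $\OO=\C\{t\}$ and maximal ideal $\mm$. The order of vanishing at $0$ is called $\ord$, with $\ord 0=\infty$. For functions of $(z,t)$, the symbol $\dd$ denotes the differential in $t$ alone. As in \cite{He21} we put
\[
C_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
C_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\]
so that
\begin{equation}\label{comm}
[C_2,D]=2C_2,\qquad [C_2,E]=-D,\qquad [D,E]=2E.
\end{equation}
The trace free part of a matrix $P$ is written $P^\circ$.

Let $H=(H,\nabla)$ be a $(TE)$-structure, and let $\ul v=(v_1,v_2)$ be a basis of $H$ near $\{0\}\times M$. The condition on the pole means that
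\[
\nabla\ul v=\ul v\,\big(z^{-1}A+z^{-2}B\,\dd z\big),\qquad A=\sum_iA_i\,\dd t_i,
\]
with holomorphic matrices $A_i(z,t)$ and $B(z,t)$. Flatness means
\begin{equation}\label{flat}
z\,\dd A+A\wedge A=0,\qquad z\,\dd B-z^2\partial_zA+zA+[A,B]=0.
\end{equation}
The matrices of another basis $\ul vT$ are
\begin{equation}\label{gauge}
\wt A=T^{-1}AT+zT^{-1}\dd T,\qquad \wt B=T^{-1}BT+z^2T^{-1}\partial_zT.
\end{equation}
The \emph{Higgs field} is $A|_{z=0}$, and the \emph{pole part} is $U:=B|_{z=0}$. A base change conjugates both. An isomorphism which is defined near $\{0\}\times M$ extends uniquely to $\C\times M$ by parallel transport. For $g\in\OO$, the rank 1 structure with $A=\dd g$ and $B=-g$ is called $\EE^{g/z}$.

\begin{Definition}
Let $H$ and $\wt H$ be $(TE)$-structures over $(M,0)$ and $(\wt M,0)$.
\begin{enumerate}
\item[$(a)$] $H$ is \emph{induced} by $\wt H$ if $H\cong\varphi^*\wt H$ for a holomorphic map $\varphi\colon(M,0)\to(\wt M,0)$.
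\item[$(b)$] $H$ is an \emph{unfolding} of $\wt H$ if $M=\wt M\times\C^l$ and an identification of $\wt H$ with the restriction of $H$ over $\wt M\times\{0\}$ is given. $\wt H$ is a \emph{universal unfolding of itself} if for each unfolding $H$ there is exactly one map $\varphi$ with the following properties: it is the identity on $\wt M\times\{0\}$, and the given identification extends to an isomorphism $H\cong\varphi^*\wt H$.
\item[$(c)$] $H$ is \emph{of type $($Log$)$ over $0$} if $U(0)$ is scalar. A structure over a point is \emph{logarithmic} if $U=0$.
\item[$(d)$] An \emph{initial basis} of $H$ is a basis $\ul s$ of $H|_{\C\times\{0\}}$ near $z=0$. Its matrix $R(z)$ is defined by $z\nabla_{\partial_z}\ul s=\ul sR$.
\end{enumerate}
\end{Definition}

\subsection{The potential}

\begin{Lemma}\label{pot}
Let $H$ be a $(TE)$-structure over $(M,0)$, and let $\ul s$ be an initial basis with matrix $R$.
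\begin{enumerate}
\item[$(a)$] $\ul s$ extends uniquely to a basis $\ul v$ of $H$ whose matrix $A$ does not depend on $z$. One has $A=\dd X$ for a unique matrix $X$ with entries in $\mm$. We call $X$ the \emph{potential}.
\item[$(b)$] The matrix $B$ of $\ul v$ is
\begin{equation}\label{B}
B=zG^{-1}RG+z^2G^{-1}\partial_zG.
\end{equation}
Here $G=C_1+z^{-1}X+O(z^{-2})$ is holomorphic and invertible on $(\PP^1\setminus\{0\})\times M$, and it is the unique solution of $z\,\dd G=G\,\dd X$ with $G(z,0)=C_1$.
\item[$(c)$] Let $\wt H$ be a $(TE)$-structure over $(\wt M,0)$, with an initial basis which has the same matrix $R$ and has potential $\wt X$. Let $\varphi\colon (M,0)\to(\wt M,0)$ be holomorphic. An isomorphism $H\cong\varphi^*\wt H$ which respects the initial bases exists if and only if $X=\wt X\circ\varphi$. It is then unique.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(a)$ and $(b)$. Extend $\ul s$ to some basis $\ul w$ of $H$ on $\{|z|<2\varepsilon\}\times M$. For $z\ne0$ extend $\ul s$ also by parallel transport along $M$, and call the result again $\ul s$. By flatness, $z\nabla_{\partial_z}\ul s=\ul sR(z)$ holds for all $t$. Write $\ul w=\ul sF$. Then $F(z,0)=C_1$.

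Let $W$ be the Banach algebra of matrix series $\sum_{j\in\Z}P_jz^j$ with $\sum\|P_j\|\varepsilon^j<\infty$, and let $\Pi$ be the projection to the terms with $j\ge0$. The operator $T\mapsto\Pi(FT)$ on $\Pi W$ depends holomorphically on $t$ and is the identity for $t=0$. So for small $t$ the equation $\Pi(FT)=C_1$ has a unique solution $T\in\Pi W$, which is holomorphic in $t$. Put $G:=FT$. This matrix is holomorphic for $0<|z|<\varepsilon$, and its Laurent series has the form $C_1+z^{-1}X+\cdots$. Hence it is holomorphic on $\PP^1\setminus\{0\}$. For $t=0$ we have $T=G=C_1$. Therefore, for small $t$, $T$ is invertible on $|z|\le\varepsilon$ and $G$ is invertible on $|z|\ge\varepsilon$. Then $G=FT$ is invertible for all $z\neq0$.

The basis $\ul v:=\ul wT=\ul sG$ has the matrices $A=zG^{-1}\dd G$ and \eqref{B}. The matrix $A$ is holomorphic at $z=0$ and on $\PP^1\setminus\{0\}$. So it equals its value $\dd X$ at $z=\infty$.

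Suppose that $\ul vS$ is a second extension of $\ul s$ whose matrix $\wt A$ does not depend on $z$. Then $\dd S=z^{-1}(S\wt A-AS)$ and $S(z,0)=C_1$. Along each ray in $M$ this is a linear differential equation with the holomorphic parameter $z^{-1}\in\C$. So $S(\cdot,t)$ extends holomorphically to $\PP^1$ with value $C_1$ at $\infty$. Thus $S=C_1$.

$(c)$ The distinguished basis in $(a)$ is compatible with pull backs and isomorphisms. In particular $\varphi^*\wt H$ has the potential $\wt X\circ\varphi$. By $(b)$, the pair $(R,X)$ determines $A$ and $B$.
\end{proof}

By the uniqueness in $(a)$, a constant change of the initial basis conjugates $R$, $X$ and $U$.

\subsection{Initial bases for the type (Log)}

Put $N_a:=z^aC_2$ for $a\in\N_0$ and $N_a:=z^{-a}E$ for $a\in\Z_{<0}$. We call an initial basis \emph{normal} if
\begin{equation}\label{R}
R=\Big(\rho-\frac cz\Big)C_1+\frac a2D+N
\end{equation}
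with $c,\rho,a\in\C$, where either $N=0$, or $a\in\Z$ and $N=N_a$. After a twist by $\EE^{-c/z}$, the next statement is the rank 2 case of the Poincar\'e--Dulac--Levelt normal form of a Fuchsian singular point.

\begin{Theorem}[{classical, e.g., \cite[Section 16]{IY08}}]\label{levelt}
A $(TE)$-structure of type $($Log$)$ over $0$ has a normal initial basis. If $N\ne0$, one can choose $a\in\N_0$.
\end{Theorem}

We call the coefficient of $z^0$ in $R$ the \emph{residue}. Its eigenvalues $\rho\pm\frac a2$ are the \emph{exponents}. One has $N=0$ if and only if the monodromy is semisimple. So the structure over $0$ determines $c$ and $\rho$, it determines $a$ up to sign, and it determines whether $N=0$.

\section{Unfoldings of structures of type (Log)}\label{s3}

\subsection{The models and the classification}

Let $\C_+$ be the union of the open upper half plane and $\mathbb R_{\ge0}$. It contains exactly one element of each set $\{\pm\zeta\}\subset\C$.

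\begin{Definition}\label{models}
A \emph{model} is a $(TE)$-structure over $(\C^2,0)$ which is given by matrices
\[
A_1=C_1,\qquad A_2,\qquad B=(-t_1-c+z\rho)C_1+V(t_2)+z\frac a2D+Z,
\]
where $c,\rho\in\C$ are arbitrary and $V$, $A_2$, $a$ are as in the following table.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|l|c|c|l}
\hline
\text{Case}&V&A_2&a&\text{Conditions}\\ \hline
1&t_2^kC_2+\zeta t_2^mD+(1-\zeta^2)t_2^{2m-k}E&-mV/t_2&\frac km-1&k<m,\ \zeta\in\C_+\\
2&t_2^kC_2+t_2^mD-t_2^{2m-k}E&-mV/t_2&\frac km-1&k<m\\
3&t_2^kC_2+t_2^mD&-mV/t_2&\frac km-1&k>m\ge2\\ \hline
4&t_2D&-D&a\in\C_+&\\
5&-(1+a)t_2C_2&C_2&a\in\C&\\
6&-(1+a)t_2C_2&C_2&a\in\Z&\\ \hline
\end{array}
\]
In the cases 1--3, the exponents of $t_2$ which occur in $V$ with nonzero coefficient must be positive integers with greatest common divisor 1. (So $m$ can be a half-integer, but only in case~1 with $\zeta=0$.) In the cases 1--5, $Z=0$. In case 6,
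\[
Z=\begin{cases}z^{a+1}C_2&\text{if }a\ge0,\\
z^{1-a}E+z^{-a}t_2D-z^{-a-1}t_2^2C_2&\text{if }a<0.\end{cases}
\]
\end{Definition}

These connections are flat. To see this, consider the operator $L(P):=P-\frac a2[D,P]$. It has the eigenvectors $C_2$, $D$, $E$ with the eigenvalues
\[
\lambda_1=1+a,\qquad\lambda_2=1,\qquad\lambda_3=1-a.
\]
In the cases 1--5, the equations \eqref{flat} reduce to $[A_2,V]=0$ and $V'=-L(A_2)$. Both are immediate; in the cases 1--3 use $(m\lambda_1,m\lambda_2,m\lambda_3)=(k,m,2m-k)$. In case 6, one has $A=zG^{-1}\dd G$ and \eqref{B}, with $G={\rm e}^{t_1/z}(C_1+z^{-1}t_2C_2)$ and with $R$ as in \eqref{R} for $N=N_a$. So for $z\ne0$ the connection is a gauge transform of a connection which does not depend on $t$.

The given basis of a model restricts to a normal initial basis, with $N\ne0$ exactly in case 6. The potential is
\begin{equation}\label{Y}
t_1C_1+Y(t_2),\qquad\text{where}\quad Y'=A_2,\quad Y(0)=0.
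\end{equation}
We have $V=-L(Y)$. The nonzero entries of $Y$ are monomials in $t_2$ whose exponents have greatest common divisor 1.

\begin{Theorem}\label{main}
Let $H$ be a rank $2$ $(TE)$-structure over a germ $(M,0)$ which is of type $($Log$)$ over $0$.
\begin{enumerate}
\item[$(a)$] $H$ is induced by a model.
\item[$(b)$] If the Higgs field of $H$ is not scalar, then this model $($its case and its parameters$)$ is unique.

The Higgs field is scalar if and only if $H\cong\pr^*H^0\otimes\EE^{g/z}$, where $H^0$ is a logarithmic structure over a point, $\pr$ is the projection to this point and $g\in\OO$. Then $H$ is everywhere of type $($Log$)$, and the model is unique if and only if $H^0$ has equal exponents and its monodromy is not semisimple.
\item[$(c)$] Each model is a universal unfolding of itself.
\end{enumerate}
\end{Theorem}

The proof is given in Section~\ref{proof}. First we compare the statement with \cite{He21}.

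\begin{Remarks}\label{dict}\quad
\begin{enumerate}
\item[$(i)$] The list in \cite[Theorem 8.5]{He21}, whose matrices are given in \cite[Theorem 8.1$(d)$]{He21}, consists of the cases 1, 2, 4, 5 and 6. There $c$ and $\rho$ are called $c_1$ and $\rho^{(1)}$. The other parameters correspond as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\hline
\text{Case}&\text{Generic type in \cite{He21}}&\text{Parameters in \cite{He21}}\\ \hline
1&\text{(Sem)},\ k_2>k_1&(k_1,k_2)=(k,2m-k),\ \zeta\\
2&\text{(Bra)}&(k_1,k_2)=(k,m-k)\\
4&\text{(Sem)},\ k_2=k_1=1&\alpha_3=a/2\\
5,\ a\ne-1&\text{(Reg)},\ N^{\rm mon}=0&\alpha_4=a,\ \text{coordinate }{-(1+a)t_2}\\
5,\ a=-1&\text{(Log)}&\\
6&\text{(Reg)},\ N^{\rm mon}\ne0&\alpha_4=a\\ \hline
\end{array}
\]
Our condition on the exponents of $t_2$ is equivalent to the conditions on greatest common divisors there. Case 3 is the additional family.
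\item[$(ii)$] In \cite{He21}, $\zeta$ runs through all of $\C$. The substitution $t_2\mapsto{\rm e}^{\pi{\rm i}/m}t_2$ and a diagonal base change replace $\zeta\ne0$ by $-\zeta$. So the condition $\zeta\in\C_+$ only removes repetitions.
\item[$(iii)$] No model has a scalar Higgs field. By part $(b)$, no model is induced by another one.
\end{enumerate}
\end{Remarks}

\subsection{The potential runs in a monomial curve}

Let $H$ be as in Theorem~\ref{main}, with a normal initial basis. For the basis in Lemma~\ref{pot} write
\[
X=hC_1+x_1C_2+x_2D+x_3E,\qquad U^\circ=u_1C_2+u_2D+u_3E,\qquad I:=\{i\mid x_i\ne0\}.
\]
The coefficient of $z^0$ in \eqref{B} is
\begin{equation}\label{U}
U=-cC_1-L(X)+\big(\text{coefficient of $z^{-1}$ in $G^{-1}NG$}\big).
\end{equation}
At $z=0$ the second equation in \eqref{flat} reads $[\dd X,U]=0$. By \eqref{comm} this means
\begin{equation}\label{par}
u_i\,\dd x_j=u_j\,\dd x_i\qquad\text{for all }i,j\in\{1,2,3\}.
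\end{equation}

\begin{Lemma}\label{key}\quad
\begin{enumerate}
\item[$(a)$] Suppose $N=0$ and $|I|\ge2$. Then there is an $m\in\frac12\N$ such that the numbers $n_i:=m\lambda_i$ for $i\in I$ are positive integers with greatest common divisor $1$. There are $f\in\mm$ and $\beta_i\in\C^*$ with
\[
x_i=\beta_if^{n_i}\qquad\text{for }i\in I.
\]
\item[$(b)$] Suppose $N=z^aC_2$ with $a\in\N_0$. Then either $I\subset\{1\}$, or $I=\{3\}$ and $a\ge1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $0\ne g\in\mm$, the restriction of $\dd g/g$ to a generic line through $0$ has the residue $\ord g\in\N$. In particular,
\begin{equation}\label{res}
\dd g/g\ \text{ is not the differential of a meromorphic germ.}
\end{equation}

$(a)$ Here $u_i=-\lambda_ix_i$, so \eqref{par} says $\lambda_ix_i\,\dd x_j=\lambda_jx_j\,\dd x_i$. For different $i,j\in I$, the vanishing of $\lambda_i$ would imply that of $\lambda_j$. But at most one of $\lambda_1,\lambda_2,\lambda_3$ is zero. So $\lambda_i\ne0$ for all $i\in I$, and the form
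\[
\omega:=\frac1{\lambda_i}\frac{\dd x_i}{x_i}
\]
does not depend on $i\in I$. Taking residues, we see that $\ord(x_i)/\lambda_i$ does not depend on $i\in I$ either. Hence there is an $m\in\C^*$ such that the $n_i=m\lambda_i$ are positive integers with greatest common divisor 1. It lies in $\frac12\N$, because $m=n_2$ if $2\in I$, and $m=(n_1+n_3)/2$ otherwise.

Choose integers $l_i$ with $\sum_{i\in I}l_in_i=1$, and put $f:=\prod_{i\in I}x_i^{l_i}$. Then $\dd f/f=\omega/m$, so $\dd x_i/x_i=n_i\,\dd f/f$, and so $x_i=\beta_if^{n_i}$ with $\beta_i\in\C^*$. A power of the meromorphic germ $f$ lies in $\mm$. As $\OO$ is factorial, $f\in\mm$.

$(b)$ Write $G^{-1}C_2G=\sum_{j\ge0}Q_jz^{-j}$ and $Q_j=\xi_jC_2+\eta_jD+\theta_jE$. Then $Q_0=C_2$, and $Q_j(0)=0$ for $j\ge1$. The equation $z\,\dd G=G\,\dd X$ gives $\dd Q_{j+1}=[Q_j,\dd X]$, that is,
\begin{equation}\label{rec}
\begin{aligned}
\dd\xi_{j+1}&=2(\xi_j\,\dd x_2-\eta_j\,\dd x_1),\\
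\dd\eta_{j+1}&=\theta_j\,\dd x_1-\xi_j\,\dd x_3,\\
\dd\theta_{j+1}&=2(\eta_j\,\dd x_3-\theta_j\,\dd x_2).
\end{aligned}
\end{equation}
In particular $(\xi_1,\eta_1,\theta_1)=(2x_2,-x_3,0)$. Formula \eqref{U} becomes
\[
u_1=-(1+a)x_1+\xi_{a+1},\qquad u_2=-x_2+\eta_{a+1},\qquad u_3=(a-1)x_3+\theta_{a+1}.
\]
Three situations have to be excluded.

\medskip\noindent
\emph{First situation: $x_3=0$ and $x_2\ne0$.} Then \eqref{rec} gives $\eta_j=\theta_j=0$ and $\xi_j=(2x_2)^j/j!$. The equation $u_1\,\dd x_2=u_2\,\dd x_1$ becomes
\[
\dd\Big(\frac{x_1}{x_2^{a+1}}\Big)=-\frac{2^{a+1}}{(a+1)!}\,\frac{\dd x_2}{x_2}.
\]
This contradicts \eqref{res}.

\medskip\noindent
\emph{Second situation: $x_3\ne0$ and $a=0$.} Then $u_2=-x_2-x_3$ and $u_3=-x_3$. The equation $u_2\,\dd x_3=u_3\,\dd x_2$ becomes $\dd(x_2/x_3)=\dd x_3/x_3$. This contradicts \eqref{res}, too.

\medskip\noindent
\emph{Third situation: $x_3\ne0$, $a\ge1$ and $(x_1,x_2)\ne(0,0)$.} Restrict all functions to a line through $0$, with coordinate $t$, on which
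\[
r:=\ord x_3\qquad\text{and}\qquad q:=\min(\ord x_1,\ord x_2)
\]
are finite. Induction with \eqref{rec} gives
\begin{align*}
&\ord\eta_j\ge r\quad\text{and}\quad\ord\theta_j>r\qquad\text{for }j\ge0,\\
&\ord\xi_j>q\quad\text{and}\quad\ord\eta_j>q\qquad\text{for }j\ge2.
\end{align*}
The first induction starts from $\eta_0=\theta_0=0$. The second starts from $\ord\xi_1\ge q$ and uses that $\eta_j$ and $\theta_j$ vanish at $0$. Choose $i\in\{1,2\}$ with $\ord x_i=q$. As $a+1\ge2$, we have
\[
u_i=-\lambda_ix_i+O(t^{q+1}),\qquad u_3=(a-1)x_3+O(t^{r+1}).
\]
The coefficient of $t^{q+r-1}\dd t$ in $u_i\,\dd x_3=u_3\,\dd x_i$ now gives $-\lambda_ir=(a-1)q$. This is impossible, because the left side is negative and the right side is not.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}

$(a)$ By Lemma~\ref{pot}$(c)$ and \eqref{Y}, it suffices to find a normal initial basis of $H$, a model with the same matrix $R$, and an $f\in\mm$ with $X^\circ=Y(f)$. The model then induces $H$ via $\varphi=(h,f)$. Start with a basis from Theorem~\ref{levelt}. Exchanging its two vectors replaces
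\[
(a,x_1,x_2,x_3)\quad\text{by}\quad(-a,x_3,-x_2,x_1),
\]
and for $a\ne0$ it replaces $N_a$ by $N_{-a}$.

If $N\ne0$, then Lemma~\ref{key}$(b)$ gives case 6, after an exchange if $I=\{3\}$. If $N=0$ and $|I|\le1$, we obtain case 4 or case 5, after an exchange if necessary.

Now suppose $N=0$ and $|I|\ge2$, and apply Lemma~\ref{key}$(a)$. It shows in particular that $a$ is rational. If $a=0$, then all $n_i$ are 1, so $X^\circ=fP$ with a constant matrix $P$. As $R$ is scalar, we can conjugate $P$ to a multiple of $C_2$ or $D$ without changing $R$. This leads back to $|I|\le1$.

So let $a\ne0$. After a possible exchange we have $1\in I$, and also $a<0$ if $3\in I$. Put $k:=n_1$. Then $a=\frac km-1$ and
\[
U^\circ=-L(X^\circ)=b_1f^kC_2+b_2f^mD+b_3f^{2m-k}E,
\]
where the constant $b_i$ is nonzero for $i\in I$ and the term is absent ($b_i=0$) otherwise. As $\lambda_i\ne0$ for $i\in I$, it suffices to achieve $U^\circ=V(f)$ for a model in one of the cases 1--3 with these $k$ and $m$. A rescaling of $f$ and a constant diagonal base change keep $R$ and act by
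\[
(b_1,b_2,b_3)\mapsto\big(\nu\mu^kb_1,\ \mu^mb_2,\ \nu^{-1}\mu^{2m-k}b_3\big),\qquad\mu,\nu\in\C^*.
\]
This multiplies $\delta:=b_2^2+b_1b_3$ by $\mu^{2m}$. We choose $\mu$ as follows, and then $\nu$ so that $b_1=1$.
\begin{itemize}
\item If $a<0$ and $\delta\ne0$, arrange $\delta=1$ and $b_2\in\C_+$. This gives case 1.
\item If $a<0$ and $\delta=0$, then $b_2\ne0$. Arrange $b_2=1$. This gives case 2.
\item If $a>0$, then $I=\{1,2\}$. Arrange $b_2=1$. For $m\ge2$ this gives case 3.
\end{itemize}

There remains $a>0$ with $m=1$. Then $a\in\N$, and $x_1=\beta(2x_2)^{a+1}/(a+1)!$ for some $\beta\in\C^*$. Replace $\ul v$ by $\ul v(C_1+pC_2)$, where
\[
p:=\beta\sum_{j=0}^a\frac{(2x_2)^j}{j!}z^{a-j}.
\]
By \eqref{gauge}, this adds $(z\,\dd p-2p\,\dd x_2)C_2=-\dd x_1\,C_2$ to $A$. At $t=0$ we have $p=\beta z^a$, so it adds $(z\partial_zp-ap)C_2=0$ to $R$. The new initial basis is therefore normal and has the potential $hC_1+x_2D$. This gives case 4.

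\medskip
$(b)$ The Higgs field is scalar if and only if $X=hC_1$. Then $G={\rm e}^{h/z}C_1$ and $B=zR-hC_1$. So $U$ is scalar everywhere, and $H\cong\pr^*H^0\otimes\EE^{(c+h)/z}$ with $H^0$ logarithmic. Conversely, every structure of this form has a scalar Higgs field. Such an $H$ is induced, via $(h,0)$, by every model whose restriction over $0$ is isomorphic to that of $H$, and by no other model. For $N=0$ there is such a model in case 4 and another one in case 5. For $N\ne0$ these are the models in case 6 with the parameters $a$ and $-a$. So the model is unique if and only if $N\ne0$ and $a=0$.

Now suppose that the Higgs field is not scalar and that two models induce $H$, via $(h,f)$ and $(\wt h,\wt f)$. Then $f\ne0\ne\wt f$. The two models have the same $c$ and $\rho$, they satisfy $\wt a=\pm a$, and either both or none of them belong to case 6. Their bases pull back to bases $\ul v$ and $\ul vT$ of $H$.

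\medskip\noindent
\emph{Suppose $a\in\Z$.} Then only the cases 4, 5 and 6 are possible. Case 4 is the one in which the trace free part of the Higgs field is not nilpotent, and there $a\in\C_+$ fixes the sign of $a$. In the cases 5 and 6, formula \eqref{gauge} gives $\dd f\cdot C_2T(0,t)=\dd\wt f\cdot T(0,t)C_2$. So $T(0,0)$ is lower triangular. It conjugates the two residues, which are lower triangular as well. Their diagonals thus agree, and $\wt a=a$.

\medskip\noindent
\emph{Suppose $a\notin\Z$.} By \eqref{gauge}, the coefficients of $T(z,0)=\sum T_jz^j$ satisfy
\[
jT_j+\frac a2DT_j-\frac{\wt a}2T_jD=0.
\]
Hence $T_j=0$ for $j\ge1$, and $T_0$ is diagonal if $\wt a=a$ and antidiagonal if $\wt a=-a$. By Lemma~\ref{pot}$(a)$ we have $T=T_0$, so $T_0$ conjugates the two potentials and the two pole parts.

Case 4 is the one with $x_1=x_3=0$, and there $a\in\C_+$ fixes the sign of $a$. In the cases 1, 2, 3 and 5 we have $\ord x_1<\ord x_3$. So there $T_0$ is diagonal, and $a$, $I$, $u_2$ and $\det U^\circ$ are the same for both bases. These data determine the model. Case 5 is the one with $I=\{1\}$. Among the others, case 3 is the one with $a>0$, and case 2 is the one with $\det U^\circ=0$. In case 1 we have $\zeta^2=-u_2^2/\det U^\circ$. Finally, in the cases 1--3 the number $m$ is determined by $\gcd(m\lambda_i\mid i\in I)=1$, and $k=m\lambda_1$.

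\medskip
$(c)$ Let $H$ be an unfolding over $(\C^2\times\C^l,0)$ of a model with potential $\wt X=t_1C_1+Y(t_2)$. Give $H$ the initial basis of the model. Then its potential $X$ restricts to $\wt X$ on $\C^2\times\{0\}$. The map $\wt X$ is injective, because the exponents in $Y$ have greatest common divisor 1. So there is at most one $\varphi$ with $X=\wt X\circ\varphi$, and such a $\varphi$ is the identity on $\C^2\times\{0\}$. The corresponding isomorphism from Lemma~\ref{pot}$(c)$ extends the given identification, by the uniqueness in that lemma. Conversely, any isomorphism which extends the identification respects the initial bases, and so it forces $X=\wt X\circ\varphi$. It remains to see that $\varphi$ exists.

By Lemma~\ref{key} (applied after an exchange in case 6 with $a<0$), we can write $x_i=\beta_if^{n_i}$ for $i\in I$, with $f\in\mm$ and $n_i\in\N$. If $|I|=1$, we simply take $f=x_i$. Let $f_0$ be the restriction of $f$ to $\C^2\times\{0\}$. It is not zero, as $Y\ne0$. So the $\beta_if_0^{n_i}$ are the nonzero coefficients of $Y$. They are monomials in $t_2$ whose exponents have greatest common divisor 1. Hence $f_0=\mu t_2$ with $\mu\in\C^*$. It follows that $X^\circ=Y(f/\mu)$, and $\varphi=(h,f/\mu)$ is the required map. \qed

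\section{The triangular models}\label{s4}

Theorem~\ref{main}$(b)$ implies that case 3 cannot be omitted. Since this contradicts the printed form of \cite[Theorem 8.5$(a)$]{He21}, we add a verification which does not depend on the proof above. The example \eqref{1.1} is the restriction to $t_1=0$ of the model with $(k,m)=(3,2)$ and $c=\rho=0$. The argument applies to this restriction as well.

\begin{Lemma}
A model in case $3$ is not induced by any model in the cases $1$, $2$, $4$, $5$, $6$.
\end{Lemma}

\begin{proof}
In case 3 we have $\det U^\circ=-t_2^{2m}\ne0$ and $\ord\det U^\circ=2\ord U^\circ$. Any pull back of a model in case 2, 5 or 6 has $\det U^\circ=0$. Any pull back of a model in case 1 has $U^\circ=0$ or $\ord\det U^\circ>2\ord U^\circ$. Any pull back of a model in case 4 is a direct sum of two structures of rank~1.

So it suffices to show that in case 3 the restriction over a point with $t_2\ne0$ is not such a sum. If it were, one summand would have a generator $v_1+\tau v_2$ with $\tau=\sum\tau_jz^j\in\C\{z\}$. The summand is invariant under $\nabla$ if and only if
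\[
z^2\partial_z\tau+t_2^k=(2t_2^m+az)\tau.
\]
This means
\[
\tau_0=\tfrac12t_2^{k-m},\qquad\tau_{j+1}=\frac{j-a}{2t_2^m}\,\tau_j\quad\text{for }j\ge0.
\]
As $a=\frac km-1$ is not an integer, no $\tau_j$ vanishes, and $|\tau_{j+1}/\tau_j|\to\infty$. So $\tau$ diverges.
\end{proof}

\begin{Remarks}\quad
\begin{enumerate}
\item[$(i)$] In the notation of \cite{He21}, case 3 has generic type (Sem) with $k_1=k_2=m$ and $\alpha_3=a/2$. For $k_1=k_2$ and $\alpha_3\ne0$, the proof of \cite[Theorem 6.3]{He21} finds that the off-diagonal entries of $U$ are zero or have the orders $k_1(1\pm2\alpha_3)$. From $\ord U=k_1$ it concludes that both are zero. For real $\alpha_3>0$ this follows only for the entry of order $k_1(1-2\alpha_3)$. Case 3 arises from the other entry. The omission carries over to Theorems 8.1 and 8.5 there.
\item[$(ii)$] In case 3 one has $A_2(0)=0$, so the Higgs field is not primitive. The additional family therefore does not affect the classification of structures with primitive Higgs field in \cite[Theorem 8.6]{He21} and \cite{DH19,DH20}.
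\item[$(iii)$] The splitting theorem in \cite{Sa21} assumes a formal splitting whose coefficients are holomorphic on the base. Case 3 does not satisfy this assumption: $\tau_j$ is a nonzero multiple of $t_2^{k-(j+1)m}$, which has a pole for large $j$.
\end{enumerate}
\end{Remarks}

\end{document}
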